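\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
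\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A Torelli theorem for unramified Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of a number field $K$ is remembered by its Iwasawa module.
Let $p$ be an odd prime that splits completely in $K$, and let $X_K$ be the
unramified Iwasawa module over the compositum of all $\Z_p$-extensions of $K$.
Assuming the algebraic independence of $p$-adic logarithms, a proof of which was
recently announced, we show that the abstract module $X_K$ determines $K$ among
all number fields in which $p$ splits completely, for three classes of fields $K$.
These include the totally imaginary $S_n$-fields of degree $n\geq 28$, generic
CM-extensions of any totally real field of degree at least $8$, and all but
finitely many cyclotomic fields.
No local data and no pairing on $X_K$ are given in advance.
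The field is recovered from the linear terms of the relations in a minimal
presentation of $X_K$ at the augmentation ideal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be an odd prime number, fixed once and for all.
For a number field $K$, let $\widetilde K$ be the compositum of its $\Z_p$-extensions,
and put $\Gamma_K=\Gal(\widetilde K/K)$ and $\Lambda_K=\Z_p[[\Gamma_K]]$.
The object of this paper is the Galois group $X_K$ of the maximal unramified abelian
pro-$p$-extension of $\widetilde K$.
It is the projective limit of the $p$-class groups of the finite layers of
$\widetilde K/K$, and it is a finitely generated torsion $\Lambda_K$-module.

The numerical invariants of an Iwasawa module often contain little arithmetic.
Kataoka and Kurihara \cite{KK24} studied the minimal resolution of the $S$-ramified
cyclotomic Iwasawa module attached to a $p$-extension of totally real fields.
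They proved that its higher Betti numbers, and also the difference between the numbers
of relations and of generators, depend only on the Galois group of the extension.
As for $X_K$, Greenberg's generalized conjecture \cite[Conjecture 3.5]{Gre01} predicts
that it is pseudo-null, so that its characteristic ideal says nothing at all about $K$.
One is thus led to ask how much arithmetic is stored in the module itself, that is,
in the maps of its minimal resolution.

Suppose that $p$ splits completely in $K$.
Then $X_K\neq0$ if $K$ is totally imaginary of degree at least $8$
(\cite[Lemma 3.9]{Fuj22}, \cite{Yan26}), and the vanishing of $X_K$ has been studied by
Okano \cite{Oka24} and by Mizusawa and Okano \cite{MO26}.
We shall show that, in large degree, this module typically remembers the whole field.

We call $X_K$ and $X_{K'}$ \emph{isomorphic} if there are isomorphisms of pro-$p$ groups
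\[
\alpha\colon\Gamma_K\to\Gamma_{K'},\qquad \beta\colon X_K\to X_{K'}
\]
with $\beta(\gamma x)=\alpha(\gamma)\beta(x)$ for $\gamma\in\Gamma_K$ and $x\in X_K$.
We do not require $\alpha$ to respect the cyclotomic character, the decomposition
groups, or complex conjugation.

Our results depend on the weak $p$-adic Schanuel conjecture
(see \cite{CM09} and \cite[Conjecture 3.1]{Shi26}).
Fix an embedding $\Qb\subset\mathbb{C}_p$, and normalize the logarithm by $\log_pp=0$.

\begin{ass}\label{ass:S}
If $a_1,\dots,a_t\in\Qb^\times$ and $\log_pa_1,\dots,\log_pa_t$ are linearly independent
over $\Q$, then these logarithms are algebraically independent over $\Q$.
\end{ass}

A proof of this statement has been announced by OpenAI \cite[Theorem 1.1]{OAI26}.
We have not checked that proof, and so, like Shimizu \cite{Shi26}, we keep the statement
as an explicit hypothesis. No other conjecture is assumed.

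Write $r_2(K)$ for the number of complex places of $K$, and $K^+$ for the maximal real
subfield of a CM-field $K$. Our main theorem reads as follows.

\begin{thm}\label{thm:intro}
Suppose that Assumption \ref{ass:S} holds.
Let $K$ be a number field of degree $n$ of one of the following types.
\begin{itemize}
\item[(A)] The group $\Gal(\Qb/\Q)$ acts doubly transitively on the embeddings of $K$,
and $(r_2(K)+1)^2\geq 8n$.
\item[(B)] $K$ is a CM-field with $n\geq16$, and the conjugates of $K$ generate $n/2$
distinct quadratic extensions of the Galois closure of $K^+$.
\item[(C)] $K$ is an imaginary abelian field with $n\geq16$, and $\Gal(K^+/\Q)$ has an
element of order at least $5$.
\end{itemize}
Let $K'$ be an arbitrary number field, and suppose that $p$ splits completely in $K$ and
in $K'$. Then $X_K$ and $X_{K'}$ are isomorphic if and only if $K\simeq K'$.
\end{thm}

\begin{rem}\label{rem:torelli}
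\begin{itemize}
\item[(1)]
In Iwasawa's analogy, an unramified Iwasawa module corresponds to the Tate module of a
Jacobian, whence the title. Unlike Torelli's theorem for curves, Theorem \ref{thm:intro}
needs no polarization.
\item[(2)]
In type (A), put $s=r_2(K)$. The localization of $X_K$ at the augmentation ideal has
exactly
\[
\frac{s(s+1)}2-n\ \text{ generators}\qquad\text{and}\qquad
\frac{(s-1)s(s+1)}6\ \text{ relations}.
\]
Much as in \cite{KK24}, these numbers see only the signature of $K$.
The coefficients of the relations, on the other hand, determine $K$.
\end{itemize}
\end{rem}

\begin{rem}\label{rem:earlier}
Earlier reconstruction theorems start from larger objects or reach weaker conclusions.
Cyclotomic Iwasawa modules with auxiliary ramification have been related to arithmetic
equivalence, that is, to the zeta function (see \cite{Oh98}).
The field itself is determined by the maximal $3$-step solvable quotient of its absolute
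Galois group (Sa\"idi and Tamagawa \cite{ST}), and Ozaki \cite{Oza25} obtained an
anabelian theorem for the maximal unramified extension of $K(\mu_\infty)$.
Under Assumption \ref{ass:S}, Shimizu \cite[Theorem A]{Shi26} proved that the maximal
pro-$p$ quotient of the absolute Galois group determines any field with a complex place.
These groups are not finitely generated, and the proofs use infinitely many primes.
Theorem \ref{thm:intro} applies to fewer fields, but it uses one finitely generated
module, and in fact only a quotient of finite $\Z_p$-rank.
\end{rem}

The proof has three steps.
First, at the augmentation ideal, $X_K$ has a presentation of Koszul type, governed by
the subspace $\cK$ of $\bw2(\Gamma_K\otimes\mathbb{C}_p)$ spanned by the exterior squares
of the decomposition groups at $p$.
For the coinvariants of $X_K$ this is the classical theory of central class fields
\cite{Fro83}, and graded modules with such a presentation are the Koszul modules of
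Papadima and Suciu \cite{PS15}.
Second, we prove that $\cK$ can be read off from the linear relations of the module
(Proposition \ref{prop:recover}).
Third, we pass from $\cK$ to the field.
In types (A) and (B) we construct discontinuous automorphisms of $\mathbb{C}_p$ that
permute the decomposition groups in the way $\Gal(\Qb/\Q)$ permutes the embeddings of $K$
(Proposition \ref{prop:symmetry}). In type (C) we differentiate $\cK$ with respect to a
logarithm.
Treating logarithms as indeterminates under Assumption \ref{ass:S} is a familiar device
\cite{CM09}. The idea of comparing two number fields through $p$-adic logarithms appears
in \cite{Shi26}, where it is credited to Takahashi.

The linear algebra, which is unconditional, is collected in \S\ref{sec:alg}.
The precise statements and their applications are in \S\ref{sec:main}, and
\S\S\ref{sec:pres}--\ref{sec:proof} contain the proofs.
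We close in \S\ref{sec:ex} with examples and with the limits of the method.

\section{Algebraic preliminaries}\label{sec:alg}

In this section, $C$ is an algebraically closed field of characteristic $0$, and $V$ is a
$C$-vector space of finite dimension $m$. A \emph{plane} is a subspace of dimension $2$.

\subsection{Linear relations}

Let $S=\bigoplus_iS^iV$ be the symmetric algebra of $V$.
Let $F_i=S\otimes\bw iV$ be the terms of the Koszul complex, with differential $\delta$;
for example, $\delta(q\otimes u\wedge v)=qu\otimes v-qv\otimes u$.
Recall that $F_\bullet$ is exact in positive degrees and that $\Hom_S(F_\bullet,S)$ is
exact in degrees less than $m$.

For a linear map $\phi\colon\bw2V\to W$, we put
$R_\phi=(1\otimes\phi)\delta(\bw3V)\subset V\otimes W$.
This space is spanned by the elements
\[
u\otimes\phi(v\wedge w)+v\otimes\phi(w\wedge u)+w\otimes\phi(u\wedge v).
\]

\begin{defn}
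\begin{itemize}
\item[(1)] Let $\cK\subset\bw2V$ be a subspace, and let
$\pi\colon\bw2V\to W=\bw2V/\cK$ be the projection.
We call $\cK$ \emph{recoverable} if every linear map $\phi\colon\bw2V\to W$ with
$R_\phi\subset R_\pi$ is a scalar multiple of $\pi$.
\item[(2)] For a family $D=(D_1,\dots,D_n)$ of planes in $V$, put
$\cK(D)=\sum_j\bw2D_j$. We call $D$ \emph{$2$-independent} if the map
\[
\delta\colon\bigoplus_{j=1}^nS^2V\otimes\bw2D_j\to S^3V\otimes V
\]
is injective. This is a Zariski open condition on $D$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:easy}
Let $D$ be a $2$-independent family of $n$ planes. Put $\cK=\cK(D)$ and let $\pi$ be as above.
\begin{itemize}
\item[(1)] We have $\dim\cK=n$.
\item[(2)] The map $(1\otimes\pi)\delta\colon\bw3V\to R_\pi$ is bijective.
\item[(3)] If $n\geq m$, then no $v\neq0$ satisfies $v\wedge V\subset\cK$.
\end{itemize}
\end{lem}

\begin{proof}
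Claim (1) is clear. Multiplying by a nonzero element of $S^1V$, we see that $\delta$ is
also injective on $V\otimes\cK$. If $\omega\in\bw3V$ and $\delta\omega\in V\otimes\cK$,
then $\delta\delta\omega=0$ gives $\delta\omega=0$, so $\omega=0$. This proves (2).

Suppose that $v\neq0$ and $v\wedge V\subset\cK$. As $\dim(v\wedge V)<n$, some
$D_j=\langle u,w\rangle$ does not contain $v$. Then $u\wedge v\wedge w$ is a nonzero
element of the kernel of the map in (2), a contradiction.
\end{proof}

The next proposition is the algebraic heart of the paper.

\begin{prop}\label{prop:recover}
If $m\geq4$ and $D$ is $2$-independent, then $\cK=\cK(D)$ is recoverable.
\end{prop}

\begin{proof}
Suppose that $R_\phi\subset R_\pi$, and write $\phi=\pi f_2$ with $f_2\in\End(\bw2V)$.
Then there are linear maps $f_3\in\End(\bw3V)$ and
$\varepsilon\colon\bw3V\to V\otimes\cK$ such that, after extending all maps $S$-linearly,
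\[
f_2\delta=\delta f_3+\varepsilon\colon F_3\to F_2.
\]
It follows that $\delta\varepsilon\delta=0$ on $F_4$.
Since $\varepsilon\delta$ maps $\bw4V$ into $S^2V\otimes\cK$, on which $\delta$ is
injective, we get $\varepsilon\delta=0$.
The complex $\Hom_S(F_\bullet,S\otimes\cK)$ is graded and exact in degree $3$, so
$\varepsilon=h\delta$ for a linear map $h\colon\bw2V\to\cK$.
Replacing $f_2$ by $f_2-h$ does not change $\phi$, so we may assume $f_2\delta=\delta f_3$.

Now $\delta f_2\delta=0$. Exactness of $\Hom_S(F_\bullet,S)$ in degree $2$ gives
$\delta f_2=f_1\delta$ with $f_1\in\End(V)$.
Then $\delta f_1\delta=0$, and exactness in degree $1$ gives $\delta f_1=c\delta$ with
$c\in C$. As $\delta$ is injective on $V$ and on $\bw2V$, we obtain $f_1=c$ and then
$f_2=c$. Hence $\phi=c\pi$.
\end{proof}

For CM-fields we need a variant.

\begin{cor}\label{cor:recover}
Let $E\subset V$ be a line such that $\ol V=V/E$ has dimension at least $4$.
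Let $\ol D$ be a $2$-independent family of planes that span $\ol V$.
Then the preimage $\cK\subset\bw2V$ of $\cK(\ol D)$ is recoverable.
\end{cor}

\begin{proof}
The projection $\pi$ factors through $\ol\pi\colon\bw2\ol V\to W$, and the image of
$R_\pi$ in $\ol V\otimes W$ is $R_{\ol\pi}$. Suppose that $R_\phi\subset R_\pi$.
If $V_1\simeq\ol V$ is any complement of $E$, then Proposition \ref{prop:recover} shows
that $\phi$ is a multiple of $\pi$ on $\bw2V_1$.
Hence $\phi(u\wedge w)=0$ for any lifts $u,w$ of a basis of some $\ol D_j$.
Changing $w$ by an element of $E$, we get $\phi(u\wedge E)=0$.
Since the $\ol D_j$ span $\ol V$, the map $\phi$ vanishes on $V\wedge E$, and the claim
follows.
\end{proof}

\subsection{Configurations of planes}

We begin with two explicit families.

\begin{lem}\label{lem:families}
The following families of planes are $2$-independent.
\begin{itemize}
\item[(1)] The planes $\langle x_i,x_j\rangle$, where $x_1,\dots,x_m$ is a basis of $V$
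and $\{i,j\}$ runs over the edges of a simple graph with no cycle of length $3$ or $4$.
\item[(2)] The planes $\langle x_i,y_{is}\rangle$, where
$V=\langle x_1\rangle\oplus\dots\oplus\langle x_a\rangle\oplus V_2$ and, for each $i$,
$(y_{is})_s$ is a basis of a subspace $B_i\subset V_2$, with $B_i\cap B_l=0$ for $i\neq l$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The map $\delta$ respects the multidegree in $x_1,\dots,x_m$.
In a multidegree of total degree $4$, it is the boundary map from edges to vertices of
the subgraph induced on the support. This subgraph has at most four vertices, so it is a
forest, and its boundary map is injective.

(2) Suppose that $\sum_{i,s}q_{is}\otimes x_i\wedge y_{is}$ is killed by $\delta$, where
$q_{is}\in S^2V$. Put $t_i=\sum_sq_{is}\otimes y_{is}$. Then
\[
\delta t_i=0\ \text{ for all $i$},\qquad \sum_ix_it_i=0.
\]
A basis of $B_i$ is a regular sequence in $S$, so $t_i=\delta\omega_i$ with
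$\omega_i\in V\otimes\bw2B_i$. Write
$\omega_i=\omega_i'+\sum_lx_l\otimes\omega_{il}$ with $\omega'_i\in V_2\otimes\bw2B_i$ and
$\omega_{il}\in\bw2B_i$.
In the equation $\sum_ix_i\delta\omega_i=0$, the terms of degree $1$ in $x_1,\dots,x_a$
give $\delta\omega_i'=0$. The terms of degree $2$ give $\omega_{il}+\omega_{li}=0$ for all
$i,l$. Since $\bw2B_i\cap\bw2B_l=0$ for $i\neq l$, all $\omega_{il}$ vanish.
Therefore $t_i=0$ for all $i$.
\end{proof}

\begin{prop}\label{prop:general}
Suppose that $0<m\leq n\leq m^2/8$. There is a nonempty $\GL_m$-stable open subset
$\cU\subset\Gr(2,m)^n$, defined over $\Q$, such that every $D\in\cU(C)$ has the following
properties.
\begin{itemize}
\item[(i)] $D$ is $2$-independent.
\item[(ii)] The only planes $P$ with $\bw2P\subset\cK(D)$ are $D_1,\dots,D_n$.
\item[(iii)] If $h\in\GL_m(C)$ permutes $D_1,\dots,D_n$, then it preserves each of them.
If moreover $n>m$, then $h$ is a scalar.
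\end{itemize}
\end{prop}

We call a family of planes in $V$ \emph{general} if it lies in $\cU(C)$ for one,
equivalently any, choice of a basis of $V$.

\begin{proof}
Note that $n\geq m\geq8$. Each property defines a $\GL_m$-stable constructible set over
$\Q$, so it is enough to show that each holds on a dense set.

(i) Let $k$ be an integer nearest to $m/4$ and put $a=m-2k$.
Then $ak=m^2/8-2(k-m/4)^2\geq n-1/2$, so $ak\geq n$.
A space of dimension $2k$ contains arbitrarily many pairwise transversal subspaces of
dimension $k$. Hence Lemma \ref{lem:families}(2) gives a $2$-independent family of $n$
planes, and the condition is open.

(ii) We use the trisecant lemma \cite[Proposition 2.6]{CC02}: if $Z$ is an irreducible
nondegenerate projective variety of codimension at least $n$, then the linear span of $n$
general points of $Z$ meets $Z$ only in those points.
It applies because $\Gr(2,m)\subset\mathbb{P}(\bw2C^m)$ has codimension
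$\binom{m-2}2\geq m^2/8\geq n$.

(iii) Let $\Sigma$ be the set of $\sigma\in S_n$ such that $(D_j)_j$ and
$(D_{\sigma(j)})_j$ lie in the same $\GL_m$-orbit for a dense set of $D$.
Since dense constructible sets contain dense open sets, $\Sigma$ is a normal subgroup of
$S_n$. Suppose that $\Sigma\neq1$. Then $\Sigma$ contains the cycle $(1\,2\,3)$, so
$(D_1,D_4,\dots,D_n)$ and $(D_2,D_4,\dots,D_n)$ lie in the same orbit for $D$ in a dense
open set. In other words, the orbit of a generic $(n-2)$-tuple does not change when one
entry is replaced by a new generic plane.
Replacing the entries one after another, we find that $\GL_m$ has a dense orbit on
$\Gr(2,m)^{n-2}$. This is impossible, since $2(m-2)(n-2)\geq2(m-2)^2>m^2$.
Thus $\Sigma=1$, which gives the first claim.

For the second, the dimension of the space of endomorphisms preserving every $D_j$ is
upper semicontinuous in $D$, so one example with dimension $1$ suffices.
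Take vectors $x_j$ for $j\in\Z/(m+1)$, any $m$ of which form a basis, and let the first
$m+1$ planes be $\langle x_j,x_{j+1}\rangle$.
An endomorphism preserving these planes preserves every line $\langle x_j\rangle$, and so
it is a scalar.
\end{proof}

\section{The main results}\label{sec:main}

\subsection{Setting}

From now on, $C=\mathbb{C}_p$ and $G_\Q=\Gal(\Qb/\Q)$, and
\emph{Assumption \ref{ass:S} is in force}.
Let $K$ be a number field of degree $n$ in which $p$ splits completely.
We drop the index $K$ from $\Gamma_K$, $\Lambda_K$, $X_K$, and we write $I$ for the
augmentation ideal of $\Lambda$. Put
\[
V=\Gamma\otimes_{\Z_p}C=(I/I^2)\otimes_{\Z_p}C,\qquad
W_i=(I^iX/I^{i+1}X)\otimes_{\Z_p}C.
\]
The space of \emph{linear relations} of $X$ is
\[
R(X)=\Ker(V\otimes W_0\to W_1).
\]
We let $K'$ be a second number field in which $p$ splits completely, and we mark the
objects attached to it with a prime.

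\subsection{The statements}

The following theorem contains Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $K$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)}.
Let $\alpha\colon\Gamma\to\Gamma'$ be an isomorphism for which there is an
$\alpha$-semilinear isomorphism
\[
\beta\colon(X/I^2X)\otimes_{\Z_p}\Q_p\to(X'/I'^2X')\otimes_{\Z_p}\Q_p.
\]
\begin{itemize}
\item[(1)] The fields $K$ and $K'$ are isomorphic.
\item[(2)] In type {\rm(A)}, we have $\alpha=u\tau_*$ for some $u\in\Z_p^\times$, where
$\tau_*$ is induced by a field isomorphism $\tau\colon K\to K'$.
\end{itemize}
\end{thm}

We also record the counts mentioned in Remark \ref{rem:torelli}.

\begin{prop}\label{prop:betti}
Let $K$ be of type {\rm(A)} and put $m=r_2(K)+1$. A minimal presentation of $X_I$ over the
local ring $\Lambda_I$ has $\binom m2-n$ generators and $\binom m3$ relations.
\end{prop}

\subsection{Applications to non-abelian Iwasawa theory and to totally real fields}

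Let $K_\infty$ be the cyclotomic $\Z_p$-extension of $K$, and let $\mathcal G_K$ be the
Galois group over $K$ of the maximal unramified pro-$p$-extension of $K_\infty$.
This group is the counterpart of the geometrically pro-$p$ fundamental group of a proper
curve over a finite field.

\begin{cor}
If $K$ is of type {\rm(A)}, {\rm(B)} or {\rm(C)}, and if the maximal metabelian quotients of
$\mathcal G_K$ and $\mathcal G_{K'}$ are isomorphic, then $K\simeq K'$.
\end{cor}

\begin{proof}
Since $p$ splits completely, the inertia groups at $p$ in $\Gamma$ are procyclic, and so
$\widetilde K/K_\infty$ is unramified.
Hence $\Gamma$ is the maximal torsion-free abelian quotient of the metabelian quotient of
$\mathcal G_K$, and $X$ is the abelianization of the kernel. Now apply Theorem \ref{thm:main}.
\end{proof}

Type (B) imposes no condition on the Galois group of $K^+$. Thus we can reach every
totally real field of large degree.

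\begin{cor}
Let $k$ be a totally real field of degree at least $8$ in which $p$ splits completely.
There are infinitely many CM-fields $K$ of type {\rm(B)} with $K^+=k$ in which $p$ splits
completely. For each of them, $X_K$ determines $k$ in the sense of Theorem \ref{thm:intro}.
\end{cor}

\begin{proof}
Take a prime $l\neq p$ that splits completely in $k$. Choose a totally negative $d\in k$
that is a square at all $p$-adic places, has valuation $1$ at one place above $l$, and is
a unit at the other places above $l$.
In the Galois closure of $k$, the conjugates of $d$ have odd valuation on disjoint
nonempty sets of places above $l$. They are therefore distinct modulo squares, and
$K=k(\sqrt d)$ is of type (B). Varying $l$ gives infinitely many such fields.
\end{proof}

\section{The presentation of the Iwasawa module}\label{sec:pres}

Put $\cL=(\Qb^\times\otimes\Q)/p^\Q$. This is a $G_\Q$-module, and we regard it as a
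$\Q$-subspace of $C$ through $\log_p$.
Assumption \ref{ass:S} says that $\Sym_\Q\cL\to C$ is injective.
It follows that $\Sym_{\Qb}(\cL\otimes\Qb)\to C$ is injective, and that every
$\Q$-linear automorphism of a subspace of $\cL$ extends to a field automorphism of $C$.

Let $J=\Hom(K,\Qb)$. As $p$ splits completely, we may identify $J$ with the set of
$p$-adic places of $K$. Let $(e_j)_{j\in J}$ be the standard basis of $C^J$, and let
$C^J_0$ be the hyperplane on which the coordinates sum to zero.
For $a\in K^\times\otimes\Q$ put
\[
\ell(a)=\sum_{i\in J}\log_p(i(a))\,e_i .
\]
Let $U\subset C_0^J$ be the span of $\ell(\mathcal O_K^\times)$.
Then $\dim U$ is the unit rank of $K$, that is, Leopoldt's conjecture holds.
Indeed, a suitable maximal minor of the matrix of conjugates of a system of fundamental
units is nonzero in $\Sym_\Q\cL$, because $\log|\cdot|$ sends it to a nonzero multiple of
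the regulator. Class field theory now gives
\[
V=C^J/U,\qquad m:=\dim V=r_2(K)+1.
\]

Let $N\subset\Qb$ be the compositum of all conjugates of $K$ and $K'$, and put
$\Delta=\Gal(N/\Q)$. The prime $p$ splits completely in $N$.
Choose $\varpi\in N^\times\otimes\Q$ whose divisor is the prime defined by $N\subset C$.
For $j\in J$, put $\varpi_j=j^{-1}(N_{N/j(K)}\varpi)\in K^\times\otimes\Q$.
Its divisor is the place $j$, and
\begin{equation}\label{eq:pi}
i(\varpi_j)=\prod_{\sigma\in\Delta,\ \sigma j=i}\sigma\varpi\qquad(i\in J).
\end{equation}
In particular $\prod_j\varpi_j=p$ and $\ell(\varpi_j)\in C^J_0$.
By the reciprocity law, the decomposition group at $j$ spans the subspace
\[
D_j=\langle e_j,\ell(\varpi_j)\rangle\subset V.
\]
We put $\cK=\sum_{j\in J}\bw2D_j$.

\begin{lem}\label{lem:plane}
If $r_2(K)>0$, then every $D_j$ is a plane.
\end{lem}

\begin{proof}
Since $e_j\notin C^J_0$, we need only show that $\ell(\varpi_j)\notin U$.
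The space $U$ is a proper subspace of $C^J_0$, defined over the field generated by the
logarithms of the units of $N$. By \eqref{eq:pi}, any $n-1$ coordinates of
$\ell(\varpi_j)$ are algebraically independent over that field.
\end{proof}

\begin{prop}\label{prop:pres}
Suppose that $r_2(K)>0$. There is a surjection $\pi\colon\bw2V\to W_0$ with kernel $\cK$
such that $R_\pi\subset R(X)$. If $\dim\cK=n$, then $R_\pi=R(X)$.
\end{prop}

\begin{proof}
Let $G$ be the Galois group of the maximal pro-$p$-extension of $K$ unramified outside
$p$, and let $\fX$ be the abelianization of $\Ker(G\to\Gamma)$.
Let $I_G$ be the augmentation ideal of $\Z_p[[G]]$. Put
$Y=\Lambda\,\widehat\otimes_{\Z_p[[G]]}I_G$ and $dg=1\otimes(g-1)$.
Then $Y/IY\simeq G^{\mathrm{ab}}$, and there is an exact sequence
\[
0\to\fX\to Y\to I\to0,
\]
whose maps are $g\mapsto dg$ and $dg\mapsto\ol g-1$, where $\ol g$ is the image of $g$ in
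$\Gamma$ (see \cite[(5.6.7)]{NSW08}).

The ring $\Lambda_I$ is regular local of dimension $m$, with residue field $\Q_p$.
By Nakayama's lemma, $Y_I$ is generated by $dg_1,\dots,dg_m$, where the $g_i$ lift a basis
of $\Gamma$. The $\Lambda$-rank of $\fX$ is $r_2(K)$ by \cite{Gre78}, so $Y_I$ has rank
$m$ and is free on these generators.
The $\ol g_i-1$ form a regular system of parameters of $\Lambda_I$.
Their Koszul complex therefore gives an exact sequence
\[
\bw3Y_I\overset{\delta}{\to}\bw2Y_I\overset{\delta}{\to}\fX_I\to0.
\]

As $p$ is odd, the maximal pro-$p$ Galois group of $\Q_p$ is free of rank $2$
\cite[(7.5.11)]{NSW08}. Let $x_j,y_j\in G$ be the images of two free generators at a place
above $j$. By Lemma \ref{lem:plane}, the kernel of the map from the local group to
$\Gamma$ is its commutator subgroup, which lies in the inertia group.
Hence the inertia groups in $\fX$ of the places above $j$ generate the $\Lambda$-module
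spanned by $[x_j,y_j]$. We have
\[
d[x_j,y_j]=(\ol x_j-1)\,dy_j-(\ol y_j-1)\,dx_j=\delta(dx_j\wedge dy_j).
\]
Since $X$ is the quotient of $\fX$ by all inertia groups, we obtain an exact sequence
\begin{equation}\label{eq:pres}
\bw3Y_I\overset{\delta}{\to}F\to X_I\to0,\qquad
F=\bw2Y_I\Big/\sum_{j\in J}\Lambda_I\,dx_j\wedge dy_j .
\end{equation}

The image of $\delta$ lies in $IF$, and $dx_j\wedge dy_j$ reduces to a generator of
$\bw2D_j$. Thus $W_0\simeq\bw2V/\cK$, which defines $\pi$.
The linear part of $\delta$ is the Koszul differential of \S\ref{sec:alg}, so
$R_\pi\subset R(X)$.
If $\dim\cK=n$, then the $dx_j\wedge dy_j$ are part of a basis, so $F$ is free.
In that case $(IF/I^2F)\otimes C=V\otimes W_0$, and \eqref{eq:pres} gives
$W_1=(V\otimes W_0)/R_\pi$.
\end{proof}

\section{The configuration of decomposition groups}\label{sec:config}

\subsection{Galois symmetry}

The group $G_\Q$ permutes the places $j\in J$, but in general it does not act on $\Gamma$.
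The following proposition provides a substitute for such an action.

\begin{prop}\label{prop:symmetry}
For each $g\in\Delta$, there are a field automorphism $\theta$ of $C$ and
$\theta$-semilinear bijections $s\colon V\to V$ and $s'\colon V'\to V'$ such that
\[
s(D_j)=D_{gj}\quad(j\in J),\qquad s'(D'_j)=D'_{gj}\quad(j\in J').
\]
\end{prop}

\begin{proof}
The space $\mathcal O_N[1/p]^\times\otimes\Q$ is the direct sum of
$\mathcal O_N^\times\otimes\Q$ and the space with basis $(\sigma\varpi)_{\sigma\in\Delta}$.
Define a $\Q$-linear automorphism $\theta$ of it by
\[
\theta(\epsilon)=g\epsilon\quad(\epsilon\in\mathcal O_N^\times),\qquad
\theta(\sigma\varpi)=g\sigma g^{-1}\varpi .
\]
It fixes $p=\prod_\sigma\sigma\varpi$. So it descends to a subspace of $\cL$, and then
extends to a field automorphism of $C$.
By \eqref{eq:pi} we have $\theta(i(\varpi_j))=(gi)(\varpi_{gj})$.

Define $s$ on $C^J$ by $s(\sum c_ie_i)=\sum\theta(c_i)e_{gi}$.
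Then $s(\ell(\epsilon))=\ell(\epsilon)$ for $\epsilon\in\mathcal O_K^\times$, so $s$
descends to $V$. Moreover $s(e_j)=e_{gj}$ and $s(\ell(\varpi_j))=\ell(\varpi_{gj})$.
The same formula, with the same $\theta$, defines $s'$.
\end{proof}

\subsection{Genericity}

\begin{lem}\label{lem:generic}
Let $\rho\subset\Q^J$ be an absolutely irreducible $G_\Q$-submodule.
Let $a_1,\dots,a_t\in K^\times\otimes\Q$ be linearly independent modulo $p^\Q$, and suppose
that all $\ell(a_\nu)$ lie in $\rho\otimes C$.
Then the coordinates of $\ell(a_1),\dots,\ell(a_t)$ in a basis of $\rho$ are algebraically
independent over the field generated by the isotypic components of $\cL$ other than that
of $\rho$.
\end{lem}

\begin{proof}
The $\ell(a_\nu)$ are linearly independent elements of
$(\cL\otimes\rho)^{G_\Q}=\Hom_{G_\Q}(\rho^\vee,\cL)$, and $\rho^\vee\simeq\rho$.
By Schur's lemma, the resulting map $(\rho^\vee)^t\to\cL$ is injective.
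So the coordinates are linearly independent elements of the $\rho$-isotypic component of
$\cL$, and Assumption \ref{ass:S} applies.
\end{proof}

\begin{prop}\label{prop:A}
If $K$ is of type {\rm(A)}, then $m<n\leq m^2/8$ and the family $(D_j)_{j\in J}$ is general.
\end{prop}

\begin{proof}
The inequalities follow from the hypothesis and from $n\geq2m-2$.
By double transitivity, $C^J_0$ is irreducible. Consider the affine space
\[
P=(C^J_0)^{n-m}\times\Big\{(b_j)\in(C_0^J)^J\ \Big|\ \sum_jb_j=0\Big\}.
\]
The logarithms of a system of fundamental units, together with the $\ell(\varpi_j)$, form
a point of $P$. By Lemma \ref{lem:generic}, this point is generic over $\Q$.
Let $P^\circ$ be the set of points $((u_\nu),(b_j))$ such that the $u_\nu$ are linearly
independent and the $\langle e_j,b_j\rangle$ form a general family of planes in
$C^J/\langle u_\nu\rangle_\nu$. It is open and defined over $\Q$, so it suffices to show
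that it is nonempty.

Fix a nonzero linear form $\kappa$ on $C^m$. Choose sufficiently general vectors
$a_j\in\kappa^{-1}(1)$ and $c_j\in\Ker\kappa$ for $j\in J$.
Then the planes $\langle a_j,c_j\rangle$ form a general family, and the $a_j$ span $C^m$.
As $n\geq m$, the $c_j$ satisfy a linear relation with no zero coefficient, so after
rescaling we may assume $\sum c_j=0$.
The surjection $C^J\to C^m$ given by $e_j\mapsto a_j$ has its kernel inside $C^J_0$, and it
maps $C^J_0$ onto $\Ker\kappa$.
A basis of the kernel and lifts of the $c_j$ with sum zero give a point of $P^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:betti}]
By Proposition \ref{prop:A} and Lemma \ref{lem:easy}, the module $F$ in \eqref{eq:pres} is
free of rank $\binom m2-n$, and the linear part of $\delta$ is injective on $\bw3V$.
Hence \eqref{eq:pres} is a minimal presentation.
\end{proof}

\subsection{CM-fields}\label{ss:CM}

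Let $K$ be a CM-field of degree $n=2r$, and write $j\mapsto\ol j$ for complex conjugation
on $J$. Let $J^+$ be the set of pairs $\{j,\ol j\}$; we also use it to denote a set of
representatives. Let $\rho\subset\Q^J$ be the minus part, with basis $f_j=e_j-e_{\ol j}$
for $j\in J^+$.

By Leopoldt's conjecture, $U$ is the plus part of $C^J_0$.
So the plus part of $C^J$ maps onto a line $E\subset V$, and $\ol V=V/E$ is identified with
$\rho\otimes C$. The complex conjugate of $\varpi_j$ is $\varpi_{\ol j}$, so
$\ell(\varpi_j\varpi_{\ol j})\in U$.
Putting $b_j=\ell(\varpi_j/\varpi_{\ol j})\in\rho\otimes C$, we get
\begin{equation}\label{eq:CM}
D_j=\langle e_j,b_j\rangle,\qquad D_{\ol j}=\langle e_{\ol j},b_j\rangle .
\end{equation}
Both planes have the image $\ol D_j=\langle f_j,b_j\rangle$ in $\ol V$.
Put $\ol\cK=\sum_{j\in J^+}\bw2\ol D_j$.

In type (B), let $N^+$ be the Galois closure of $K^+$.
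The group $\Gal(\Qb/N^+)$ acts on the $f_j$, $j\in J^+$, by $r$ distinct characters, and
$G_\Q$ permutes the lines $\Q f_j$ transitively. So $\rho$ is absolutely irreducible.

In type (C), identify $J$ with $H=\Gal(K/\Q)$ and $C^J$ with $C[H]$.
Then $f_\sigma=\sigma f_1$ and $b_\sigma=\sigma b_1$ for $\sigma\in H$.
Decompose into eigenvectors:
\begin{equation}\label{eq:ab}
f_1=\sum_\chi v_\chi,\qquad b_1=\sum_\chi\lambda_\chi v_\chi,\qquad
\lambda_\chi=\frac12\sum_{\sigma\in H}\chi(\sigma)\log_p\sigma(\varpi_1/\varpi_{\ol1}),
\end{equation}
where $\chi$ runs over the odd characters of $H$.
The number $\lambda_\chi$ lies in the $\chi^{-1}$-component of $\cL\otimes\Qb$, and it is
nonzero, as one sees by taking divisors. Hence the $\lambda_\chi$ are algebraically
independent.

\begin{prop}\label{prop:CM}
Suppose either that $r\geq8$ and $\rho$ is absolutely irreducible, or that $K$ is of
type {\rm(C)}.
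\begin{itemize}
\item[(1)] The family $(\ol D_j)_{j\in J^+}$ is a $2$-independent family of planes.
In the first case it is general.
\item[(2)] The space $\cK$ is the preimage of $\ol\cK$, and $\dim\cK=n$.
\item[(3)] We have $E=\{v\in V\mid v\wedge V\subset\cK\}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) In the first case, $(b_j)_{j\in J^+}$ is a generic point of $\ol V^r$ over $\Q$ by
Lemma \ref{lem:generic}. The $\GL(\ol V)$-translates of the families
$(\langle f_j,c_j\rangle)_j$ with $c_j\in\ol V$ are dense in $\Gr(2,r)^r$.
So $(\ol D_j)$ is general.

In type (C), the $\lambda_\chi$ are algebraically independent, so it suffices to find one
value of $(\lambda_\chi)$ for which the family is $2$-independent.
Take $\lambda_\chi=\chi(g)$, where $g\in H$ has order at least $5$ in $\Gal(K^+/\Q)$.
The planes become $\langle f_\sigma,f_{g\sigma}\rangle$. They correspond to the edges of a
disjoint union of cycles of length at least $5$, and Lemma \ref{lem:families}(1) applies.

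(2) In both cases the $b_j$, $j\in J^+$, form a basis of $\ol V$.
By \eqref{eq:CM}, $\cK$ is spanned by the $E\wedge b_j$ and the $e_j\wedge b_j$.
So it contains $E\wedge V$, which has dimension $r$, and the quotient is $\ol\cK$, which
also has dimension $r$.

(3) This follows from (1), (2) and Lemma \ref{lem:easy}(3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Comparison of $\cK$ and $\cK'$}\label{ss:compare}

Since $\Gamma\simeq\Gamma'$, we have
\begin{equation}\label{eq:r2}
r_2(K')=r_2(K)>0.
\end{equation}
In particular, Proposition \ref{prop:pres} applies to $K'$.
Note also that any embedding $K\to K'$ is an isomorphism, because it gives
$r_2(K')\geq[K':K]\,r_2(K)$.

In all three types, $\dim\cK=n$ and $\cK$ is recoverable.
In type (A) this follows from Propositions \ref{prop:A} and \ref{prop:recover}.
In types (B) and (C) it follows from Proposition \ref{prop:CM} and
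Corollary \ref{cor:recover}.

The map $\beta$ induces an isomorphism $\beta_0\colon W_0\to W_0'$ such that
$\alpha\otimes\beta_0$ carries $R(X)$ onto $R(X')$.
Put $\phi=\beta_0^{-1}\circ\pi'\circ\bw2\alpha$.
Proposition \ref{prop:pres}, applied to $K'$ and then to $K$, gives
$R_\phi\subset R(X)=R_\pi$. Hence $\phi$ is a multiple of $\pi$.
It is a nonzero multiple, because $\phi$ is surjective and $W_0\neq0$.
Comparing kernels, we obtain
\begin{equation}\label{eq:KK}
(\bw2\alpha)(\cK)=\cK'.
\end{equation}

In types (B) and (C), we shall use the following consequence.
Let $C_0\subset C$ be the algebraic closure of the field generated by the $\log_pj(a)$ for
$j\in J'$ and $a\in K'^\times$.
These logarithms lie in the isotypic components of $\cL$ that belong to constituents of
$\Q^{J'}$. The pair $(V',\cK')$ is defined over $C_0$.
By \eqref{eq:KK} and Proposition \ref{prop:CM}(3), so is the line $\alpha(E)$.
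Hence $(\ol V,\ol\cK)$ is isomorphic to a pair defined over $C_0$. Therefore:
\begin{itemize}
\item[$(*)$] The $\GL(\ol V)$-orbit $O$ of $\ol\cK$ in the Grassmannian of $\bw2\ol V$ is
a locally closed subvariety defined over $C_0$.
\end{itemize}

\subsection{Type (A)}\label{ss:A}

By \eqref{eq:KK} and Proposition \ref{prop:general}(ii), there is a map
$\varphi\colon J'\to J$ with $D'_j=\alpha(D_{\varphi(j)})$.
It is surjective, because the $\bw2D'_j$ span a space of dimension $n$.

Let $g\in\Delta$, and take $s,s'$ as in Proposition \ref{prop:symmetry}.
They are semilinear for the same automorphism of $C$, so
\[
h=\alpha^{-1}s'\alpha s^{-1}
\]
is $C$-linear. It maps $D_{g\varphi(j)}$ to $D_{\varphi(gj)}$ for all $j\in J'$.
In particular it permutes the planes $D_i$, $i\in J$.
Proposition \ref{prop:general}(iii) now gives $\varphi(gj)=g\varphi(j)$.

Thus $\varphi$ is $G_\Q$-equivariant. By Galois theory, $\varphi(j)=j\circ\tau$ for an
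embedding $\tau\colon K\to K'$, and we have seen that $\tau$ must be an isomorphism.
The automorphism $\tau_*^{-1}\alpha$ of $\Gamma$ preserves every $D_j$, so it is a scalar
by Proposition \ref{prop:general}(iii). This proves (1) and (2) in type (A).

\subsection{Type (B)}

We first claim that $\rho$ is a constituent of $\Q^{J'}$.
If not, then $(b_j)_{j\in J^+}$ is generic over $C_0$ by Lemma \ref{lem:generic}.
By $(*)$, we then have $\cK(D)\in O$ for a dense set of families $D\in\Gr(2,r)^r$.
The map $D\mapsto\cK(D)$ has finite fibres on $\cU$ by
Proposition \ref{prop:general}(ii). Hence $2r(r-2)\leq\dim O\leq r^2$, which is false for
$r\geq8$. This proves the claim.

Every complex conjugation in $G_\Q$ acts on $\rho$ as $-1$. By \eqref{eq:r2}, its
$(-1)$-eigenspace in $\Q^{J'}$ has dimension $r=\dim\rho$.
So it acts trivially on a $G_\Q$-stable complement of $\rho$.
Thus all complex conjugations induce the same nontrivial permutation of $J'$.
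This permutation commutes with the transitive action of $G_\Q$, so it has no fixed point.
It follows that $K'$ is a CM-field of degree $2r$ and that $\rho'\simeq\rho$.

Now Proposition \ref{prop:CM} applies to $K'$ as well.
By its part (3), the maps $\alpha$, $s$, $s'$ descend to $\ol V$ and $\ol V'$.
By \eqref{eq:KK} and Proposition \ref{prop:general}(ii), $\alpha$ matches the planes
$\ol D_j$ with the planes $\ol D'_j$. The argument of \S\ref{ss:A} shows that the resulting
bijection $J'^+\to J^+$ is $G_\Q$-equivariant.

Consequently $\Gal(\Qb/N^+)$ acts trivially on $J'^+$, so every $f'_{j'}\in\rho'$ is an
eigenvector for this group. Its eigenlines in $\rho$ are exactly the lines $\Q f_j$.
Hence an isomorphism $\rho'\to\rho$ sends $f'_{j'}$ to a multiple of some $f_j$.
The stabilizers of these two vectors in $G_\Q$ are $\Gal(\Qb/j'(K'))$ and $\Gal(\Qb/j(K))$.
Therefore $j'(K')=j(K)$.

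\subsection{Type (C)}

Regard $K'$ as a subfield of $\Qb$. It suffices to show that $K\subset K'$.
The odd characters generate the character group of $H$, so we must show that each of them
is trivial on $\Gal(\Qb/K')$. Suppose that an odd character $\chi_0$ is not.
Then $\chi_0^{-1}$ does not occur in $\Qb^{J'}$. Hence $\lambda_{\chi_0}$ is transcendental
over the field generated by $C_0$ and the other $\lambda_\chi$.

The space $\ol\cK$ is the $H$-module generated by $f_1\wedge b_1$.
By \eqref{eq:ab}, it has the basis
\[
\omega_\psi=\sum_{\chi\chi'=\psi}\lambda_{\chi'}\,v_\chi\wedge v_{\chi'},
\]
where $\psi$ runs over the even characters and $\chi,\chi'$ are odd.
By $(*)$, the span of the $\omega_\psi$ stays in $O$ when $\lambda_{\chi_0}$ is replaced by
any element of $C$ outside a finite set.
Put $\partial=\partial/\partial\lambda_{\chi_0}$.
The tangent vector $\omega_\psi\mapsto\partial\omega_\psi$ in
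$\Hom(\ol\cK,\bw2\ol V/\ol\cK)$ is then tangent to $O$.
So there is $\xi\in\End(\ol V)$, acting on $\bw2\ol V$ as a derivation, such that
$\partial\omega_\psi+\xi\omega_\psi\in\ol\cK$ for all $\psi$.

This tangent vector is $H$-equivariant. Averaging $\xi$ over $H$, we may therefore assume
that $\xi v_\chi=\xi_\chi v_\chi$ with $\xi_\chi\in C$.
Then $\partial\omega_\psi+\xi\omega_\psi=t_\psi\omega_\psi$ with $t_\psi\in C$.
Comparing coefficients, we obtain, for distinct odd characters $\chi,\chi'\neq\chi_0$,
\begin{align}
\xi_\chi+\xi_{\chi'}&=t_{\chi\chi'},\label{eq:t1}\\
\xi_\chi+\xi_{\chi_0}+(\lambda_{\chi_0}-\lambda_\chi)^{-1}&=t_{\chi\chi_0}.\label{eq:t2}
\end{align}

We show that $\xi_\chi$ does not depend on $\chi\neq\chi_0$.
For an even character $\eta$ and an odd character $\chi\notin\{\chi_0,\chi_0\eta^{-1}\}$,
put $d_\eta(\chi)=\xi_{\chi\eta}-\xi_\chi$.
By \eqref{eq:t1}, we have $d_\eta(\chi)=d_\eta(\chi')$ whenever $\chi'\neq\chi\eta^{\pm1}$.
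Given any $\chi,\chi'$, there is an odd character outside
$\{\chi_0,\chi_0\eta^{-1},\chi\eta^{\pm1},\chi'\eta^{\pm1}\}$, as $r\geq8$.
So $d_\eta(\chi)$ is a constant $d_\eta$.
Choosing $\chi$ with $\chi,\chi\eta,\chi\eta\eta'\neq\chi_0$, we get
$d_{\eta\eta'}=d_\eta+d_{\eta'}$.
A homomorphism from a finite group to $C$ is zero. Hence $\xi_\chi$ takes one value $c$ for
all $\chi\neq\chi_0$.

An even character $\psi$ has $r$ ordered factorizations into two odd characters.
At most two of them involve $\chi_0$. At most $r/2$ have equal factors, since
$\Gal(K^+/\Q)$ is not killed by $2$. So \eqref{eq:t1} gives $t_\psi=2c$ for every $\psi$.
Then \eqref{eq:t2} says that $\lambda_\chi$ does not depend on $\chi\neq\chi_0$.
This contradicts the algebraic independence of the $\lambda_\chi$, and the proof of
Theorem \ref{thm:main} is complete. \qed

\section{Examples}\label{sec:ex}

\subsection{Fields with Galois group $S_n$}

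For a totally imaginary field, the inequality in type (A) reads $(n/2+1)^2\geq8n$, that is,
$n\geq28$. For an explicit family with real places, the polynomial $x^n-x-1$ has Galois
group $S_n$ \cite{Osa87} and at most two real roots. The field that it defines is therefore
of type (A) for all $n\geq32$.
Type (A) also allows groups such as $\mathrm{PGL}_d(\mathbb{F}_q)$, $d\geq3$, acting on the
points of projective space. The action on hyperplanes then gives a non-isomorphic field with
the same zeta function. Theorem \ref{thm:intro} shows that the Iwasawa module distinguishes
the two fields.

\subsection{Cyclotomic fields}

The field $\Q(\mu_M)$ is of type (C) for all but finitely many $M$, and in particular for
every prime $M\geq17$. Theorem \ref{thm:intro} applies to it for every prime
$p\equiv1\pmod M$. For instance, take $M=17$ and $p=103$. Then $\Gamma\simeq\Z_p^9$, and
$X/IX$ has rank $\binom92-16=20$. No other number field in which $103$ splits completely
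has the same Iwasawa module.

\subsection{Limits of the method}

Some largeness condition on $K$ is necessary. If $K$ is imaginary quadratic, $p$ splits, and
the cyclotomic $\lambda$-invariant is $1$, then $X_K=0$.
For doubly transitive fields with $0<\binom{r_2(K)+1}2\leq n$, the argument of
Proposition \ref{prop:A} gives $\cK=\bw2V$, so that $X_I=0$.
Thus the bound $r_2(K)+1\geq\sqrt{8n}$ in Theorem \ref{thm:main} is within a factor of about
$2$ of the best possible.

We do not know whether Theorem \ref{thm:intro} holds for every totally imaginary field of
sufficiently large degree. Our method gives no information about the part of $X_K$
supported away from the augmentation ideal.

\begin{thebibliography}{NSW08}

\bibitem[CM09]{CM09}
F.~Calegari and B.~Mazur,
Nearly ordinary Galois deformations over arbitrary number fields,
\emph{J. Inst. Math. Jussieu} 8 (2009), 99--177.

\bibitem[CC02]{CC02}
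L.~Chiantini and C.~Ciliberto,
Weakly defective varieties,
\emph{Trans. Amer. Math. Soc.} 354 (2002), 151--178.

\bibitem[Fr\"o83]{Fro83}
A.~Fr\"ohlich,
\emph{Central extensions, Galois groups, and ideal class groups of number fields},
Contemp. Math. 24, Amer. Math. Soc., 1983.

\bibitem[Fuj22]{Fuj22}
S.~Fujii,
Reports on families of imaginary abelian fields with pseudo-null unramified Iwasawa modules,
arXiv:2107.11488.

\bibitem[Gre78]{Gre78}
R.~Greenberg,
On the structure of certain Galois groups,
\emph{Invent. Math.} 47 (1978), 85--99.

\bibitem[Gre01]{Gre01}
R.~Greenberg,
Iwasawa theory---past and present,
\emph{Adv. Stud. Pure Math.} 30 (2001), 335--385.

\bibitem[KK24]{KK24}
T.~Kataoka and M.~Kurihara,
Minimal resolutions of Iwasawa modules, arXiv preprint, 2024.

\bibitem[MO26]{MO26}
Y.~Mizusawa and K.~Okano,
Trivial Iwasawa modules and arithmetic linking numbers, arXiv:2610.31965.

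\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt and K.~Wingberg,
\emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Oh98]{Oh98}
J.~Oh,
On zeta functions and Iwasawa modules,
\emph{Trans. Amer. Math. Soc.} 350 (1998), 3639--3655.

\bibitem[Oka24]{Oka24}
K.~Okano,
On the triviality of the unramified Iwasawa modules of the maximal multiple
$\Z_p$-extensions, arXiv:2406.01892.

\bibitem[OAI26]{OAI26}
OpenAI, preprint on the weak $p$-adic Schanuel conjecture, 2026;
quoted here from \cite{Shi26}, where it is reference [OAI1].

\bibitem[Osa87]{Osa87}
H.~Osada,
The Galois groups of the polynomials $X^n+aX^l+b$,
\emph{J. Number Theory} 25 (1987), 230--238.

\bibitem[Oza25]{Oza25}
M.~Ozaki,
A number field analogue of the Grothendieck conjecture for curves over finite fields,
preprint, 2025.

\bibitem[PS15]{PS15}
S.~Papadima and A.~Suciu,
Vanishing resonance and representations of Lie algebras,
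\emph{J. Reine Angew. Math.} 706 (2015), 83--101.

\bibitem[ST19]{ST}
M.~Sa\"idi and A.~Tamagawa,
The $m$-step solvable anabelian geometry of number fields, arXiv:1909.08829.

\bibitem[Shi26]{Shi26}
R.~Shimizu,
The pro-$p$ anabelian geometry of number fields with a complex prime, arXiv:2612.29355.

\bibitem[Yan26]{Yan26}
T.~Yanagisawa,
On pseudo-null Iwasawa modules, restricted ramification, and Non-freeness Conjecture over
CM-fields, arXiv:2611.34038.

\end{thebibliography}

\end{document}
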